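\documentclass[aps,preprint,pre]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{bm}

\begin{document}

\title{Species Velocities and Temperatures as Hydrodynamic Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hydrodynamics for a granular mixture is usually written with one flow velocity
and one temperature, to which the species fields are assumed to become slaved.
For the velocities this assumption is shown to be false in general. The
homogeneous Enskog equation for a binary mixture is proved, without any closure,
to have solutions in which the relative flow keeps a finite fraction of the
energy forever. Their cooling law is captured by two velocities and cannot be
captured by one. In the Maxwellian approximation, a sharp threshold for the
corresponding instability of dilute mixtures is obtained. In the same
approximation the temperatures are proved to be slaved, for any number of
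species, if the mass ratios are below $107$ or the restitution coefficients are
at most $7/9$. A four-component example shows that some such condition is needed.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

A macroscopic description retains a few fields and discards all other properties
of a fluid. This is legitimate if, after many collisions, the discarded
properties are determined by those retained. For a molecular mixture, the
differences between the species velocities and between the species temperatures
decay to zero, which settles the matter. A granular mixture is more delicate.
Its thermal velocity also decays, so a quantity becomes negligible only if it
decays faster than the appropriate power of the temperature.

Dufty and Brey \cite{DB} compared two descriptions of a binary granular mixture.
The first uses the densities $n_i$, the flow velocity $\mathbf u$, and the
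temperature $T$. The second uses $n_i$ and the species fields $\mathbf u_i$ and
$T_i$. They argued that the second adds no predictive value at long times. The
argument rests on two properties of homogeneous states. One is that $T_1/T_2$
tends to its value in the homogeneous cooling state (HCS), which they deduced
from cooling rates evaluated with Maxwellian distributions. The other, taken as
evident from the form of the momentum exchange, is that the species velocities
are slaved as well. They allowed for exceptions with a long equilibration time,
as in plasmas.

The same picture underlies the Chapman-Enskog theory for any number of species
\cite{GDH,Review}. The HCS of a binary mixture has been studied by kinetic theory
\cite{GD99,SD06} and simulation \cite{Dahl}, and that of polydisperse mixtures
mainly by numerical solution of the Maxwellian equations \cite{Uecker,Bodrova}.
No proof of its uniqueness or global stability for three or more species seems to
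be available, even for those approximate equations. For the Boltzmann equation
itself, these properties have been proved for one species at weak inelasticity
\cite{MM}, while the rigorous results for mixtures concern the Cauchy problem and
Haff's law \cite{RT}. Some limits of the picture are known. A heavy impurity
shows critical slowing down \cite{SD01}. Inelastic Maxwell models have slow
kinetic modes \cite{BGM}, anomalous impurity transport \cite{GKT}, and, for
mixtures with equal species velocities, divergent scaled moments of third and
fourth degree \cite{SG}. Here the two properties used in Ref.~\cite{DB} are
examined for hard spheres at finite concentrations.

Section \ref{sec2} gives the exact balance equations for homogeneous states and
their Maxwellian approximation.

In Sec.~\ref{sec3} the species velocities are considered. The main result is an
explicit condition under which the relative velocity of a binary mixture is not
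slaved at any time, and changes the asymptotic cooling law. It is an exact
consequence of the nonlinear Enskog equation. The condition can be met at any
packing fraction and for any restitution coefficient $\alpha<1$. The dilute limit
is then treated in the Maxwellian approximation. Unstable binary mixtures exist
precisely for $\alpha<1-1/\sqrt2$, and unstable ternary mixtures exist for every
$\alpha<1$.

In Sec.~\ref{sec4} the result of Ref.~\cite{DB} on the temperatures is extended
from two species to any number, under explicit conditions, and is shown to fail
without them. The scope of these results is discussed in the last section. The
longer proofs are given in the Appendices.

\section{Balance equations and homogeneous cooling}
\label{sec2}

Consider $s\geq2$ species of smooth hard spheres with masses $m_i$, diameters
$\sigma_i$, and number densities $n_i>0$. The restitution coefficients are
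$\alpha_{ij}=\alpha_{ji}\in[0,1]$, and at least one of them is less than unity.
Let $n=\sum_in_i$, $\rho_i=m_in_i$, $\rho=\sum_i\rho_i$, $c_i=\rho_i/\rho$, and
$\sigma_{ij}=(\sigma_i+\sigma_j)/2$. The pair correlation functions at contact,
$\chi_{ij}=\chi_{ji}>0$, are constant in a homogeneous state, and equal to one in
the dilute limit. Define
\begin{equation}
\beta_{ij}=\frac{1+\alpha_{ij}}2,\quad
a_{ij}=\frac{\beta_{ij}m_j}{m_i+m_j},\quad
k_{ij}=\pi n_j\chi_{ij}\sigma_{ij}^2a_{ij},\quad
\gamma_i=k_{ii}(1-\beta_{ii}).
\label{2.1}
\end{equation}
These coefficients satisfy
\begin{equation}
\rho_ik_{ij}=\rho_jk_{ji},\qquad
\tfrac12\leq a_{ij}+a_{ji}=\beta_{ij}\leq1.
\label{2.2}
\end{equation}

Let $\langle\cdot\rangle_i$ denote the average over the normalized velocity
distribution of species $i$. Let $\langle\cdot\rangle_{ij}$ denote the average
over independent velocities $\mathbf v$ and $\mathbf v_*$ of species $i$ and $j$,
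and put $\mathbf g=\mathbf v-\mathbf v_*$. The homogeneous Enskog equation
\cite{GDH,Review} is, in weak form,
\begin{equation}
\partial_t\langle\psi\rangle_i=\sum_jn_j\chi_{ij}\sigma_{ij}^2
\left\langle\int d\hat{\bm\sigma}\,(\mathbf g\cdot\hat{\bm\sigma})_+
\left[\psi\big(\mathbf v-2a_{ij}(\mathbf g\cdot\hat{\bm\sigma})\hat{\bm\sigma}\big)
-\psi(\mathbf v)\right]\right\rangle_{ij}.
\label{2.3}
\end{equation}
A solution is required to have fourth moments bounded on finite time intervals,
and to satisfy (\ref{2.3}) for continuous $\psi$ of at most quadratic growth. The
existence of such solutions is recalled in Appendix \ref{AppA}.

The species fields are $\mathbf u_i=\langle\mathbf v\rangle_i$ and
$\theta_i=T_i/m_i=\langle|\mathbf v-\mathbf u_i|^2\rangle_i/3$. As in
Ref.~\cite{DB}, the total fields are
\begin{equation}
\mathbf u=\sum_ic_i\mathbf u_i,\qquad
3nT=\sum_i\rho_i\left(3\theta_i+|\mathbf u_i-\mathbf u|^2\right).
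\label{2.4}
\end{equation}
Since $\int d\hat{\bm\sigma}\,(\mathbf g\cdot\hat{\bm\sigma})_+^2\hat{\bm\sigma}
=\pi g\,\mathbf g/2$, Eq.~(\ref{2.3}) gives the exact balance equations
\begin{align}
\partial_t\mathbf u_i&=-\sum_jk_{ij}\langle g\,\mathbf g\rangle_{ij},
\label{2.5}\\
3\,\partial_t\theta_i&=-2\sum_jk_{ij}
\left\langle g\,\mathbf g\cdot(\mathbf v-\mathbf u_i)-a_{ij}g^3\right\rangle_{ij}.
\label{2.6}
\end{align}

The \emph{Maxwellian approximation} evaluates the right sides with Gaussians of
mean $\mathbf u_i$ and variance $\theta_i$. To first order in the velocity
differences the result is
\begin{align}
\partial_t\mathbf u_i&=-\frac12\sum_j\nu_{ij}(\mathbf u_i-\mathbf u_j),&
\nu_{ij}&=Ck_{ij}\sqrt{\theta_i+\theta_j},
\label{2.7}\\
\partial_t\theta_i&=-\zeta_i\theta_i,&
\zeta_i&=\sum_j\nu_{ij}\left(1-a_{ij}\frac{\theta_i+\theta_j}{\theta_i}\right),
\label{2.8}
\end{align}
with $C=(16/3)\sqrt{2/\pi}$. For $s=2$ these are the cooling rates used in
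Refs.~\cite{DB,SD06}. In this approximation an HCS is specified by positive values
$\theta_i^*$ for which all the $\zeta_i$ have a common value $\zeta^*$. The rates
are homogeneous of degree $1/2$, so the corresponding solution is
\begin{equation}
\theta_i^h(t)=\theta_i^*\,(1+\zeta^*t/2)^{-2}.
\label{2.9}
\end{equation}
A common rescaling of the $\theta_i^*$ only shifts the origin of time. Every
mixture has at least one HCS, and $\zeta^*>0$ (Appendix \ref{AppA}).

\section{Species velocities}
\label{sec3}

\subsection{Persistent relative flow in the Enskog equation}

No approximation to (\ref{2.3}) is made in this subsection. Let $s=2$ and
$\alpha_{11},\alpha_{22}<1$. Put $\mathbf w=\mathbf u_1-\mathbf u_2$,
$k=k_{12}+k_{21}$, and $c=\min(c_1,c_2)$. The temperature is the sum of a random
part and a part due to the relative flow,
\begin{equation}
\frac{3nT}{\rho}=cY+c_1c_2w^2,\qquad Y\equiv\frac3c\,(c_1\theta_1+c_2\theta_2).
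\label{3.1}
\end{equation}
The cooling within each species, relative to the friction between them, is
measured by
\begin{equation}
\Lambda=\frac{\sqrt{8c}}{k}
\left(\frac{c_1}{\gamma_1^2}+\frac{c_2}{\gamma_2^2}\right)^{-1/2}.
\label{3.2}
\end{equation}
Finally, let $\Delta=(8/\Lambda)^{2/3}$ and $T_w(t)=\rho c_1c_2/(3nk^2t^2)$.

\medskip\noindent\textbf{Result 1.} {\itshape Suppose that $\Lambda>8$, so that
$\Delta<1$.

(a) Every solution of (\ref{2.3}) with $w(0)>(8/\Lambda)\sqrt{Y(0)}$ satisfies
$Y\leq\Delta w^2$ after a finite time. From then on the relative flow carries at
least the fraction $1/(1+2\Delta)$ of the energy $3nT/2$. Moreover,
\begin{equation}
\frac1{(1+\Delta)^2}\leq\liminf_{t\to\infty}\frac T{T_w}
\leq\limsup_{t\to\infty}\frac T{T_w}\leq\frac{1+2\Delta}{(1-\Delta)^2}.
\label{3.3}
\end{equation}

(b) There are solutions with the same initial values of $n_i$, $\mathbf u$, and
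$T$ for which $\mathbf w=0$ at all times. They satisfy
$T\leq8T_w/\Lambda^2$ for all $t>0$.}
\medskip

The proof rests on two differential inequalities. Equation (\ref{2.5}) gives
$\partial_t\mathbf w=-k\langle g\,\mathbf g\rangle_{12}$. For $w>0$ consider
$F(\mathbf g)=g\,\mathbf g\cdot\hat{\mathbf w}$. Its second derivative along a
unit vector $\mathbf e$ is
$\hat{\mathbf w}\cdot[2z\mathbf e+(1-z^2)\hat{\mathbf g}]$, with
$z=\hat{\mathbf g}\cdot\mathbf e$, and this has modulus at most
$2|z|+1-z^2\leq2$. The mean of $\mathbf g$ is $\mathbf w$, and
$\langle|\mathbf g-\mathbf w|^2\rangle_{12}=3(\theta_1+\theta_2)\leq Y$. Taylor's
formula about $\mathbf w$ therefore gives $|\langle F\rangle_{12}-w^2|\leq Y$, so
\begin{equation}
\left|\partial_tw+kw^2\right|\leq kY.
\label{3.4}
\end{equation}

Next, (\ref{2.2}) implies $c_1k_{12}=c_2k_{21}=c_1c_2k$. Adding
Eqs.~(\ref{2.6}) with weights $c_i$, and symmetrizing the terms with $j=i$, leads
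to
\begin{equation}
c\,\partial_tY=-\sum_ic_i\gamma_i\langle g^3\rangle_{ii}
+2c_1c_2k\left[\mathbf w\cdot\langle g\,\mathbf g\rangle_{12}
-(1-\beta_{12})\langle g^3\rangle_{12}\right].
\label{3.5}
\end{equation}
The square bracket is at most $w\langle g^2\rangle_{12}\leq w(w^2+Y)$. Jensen's
inequality, used as in the standard upper bound for Haff's law \cite{MMR,RT},
gives $\langle g^3\rangle_{ii}\geq(6\theta_i)^{3/2}$. H\"older's inequality gives
\[
(cY)^{3/2}\leq\Big(\sum_ic_i\gamma_i^{-2}\Big)^{1/2}
\sum_ic_i\gamma_i(3\theta_i)^{3/2}.
\]
Since $c_1c_2\leq c$, it follows that
\begin{equation}
\partial_tY\leq-\Lambda kY^{3/2}+2kw(w^2+Y).
\label{3.6}
\end{equation}

As long as $w>0$, Eqs.~(\ref{3.4}) and (\ref{3.6}) show that $Z=Y/w^2$ obeys
\begin{equation}
\partial_tZ\leq kw\left[2(1+Z)^2-\Lambda Z^{3/2}\right],\qquad
\left|\partial_t(1/w)-k\right|\leq kZ.
\label{3.7}
\end{equation}
The square bracket is strictly negative on the closed interval
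$\Delta\leq Z\leq(\Lambda/8)^2$. Indeed, on this interval
$2(1+Z)^2<8\leq\Lambda Z^{3/2}$ for $Z<1$ and
$2(1+Z)^2<8Z^2\leq\Lambda Z^{3/2}$ for $Z>1$, while at $Z=1$ the bracket is
$8-\Lambda$. In case (a), $Z$ starts below $(\Lambda/8)^2$ and hence stays below
it. Then $1/w$ grows at most linearly, so $w$ never vanishes and
$\int_0^\infty w\,dt=\infty$. The first inequality in (\ref{3.7}) now forces $Z$
to enter $[0,\Delta]$ in a finite time and to remain there. By the second, all
limit points of $ktw$ lie between $1/(1+\Delta)$ and $1/(1-\Delta)$. Equation
(\ref{3.1}) and $c\leq2c_1c_2$ then give the energy fraction and (\ref{3.3}).

For (b), choose initial distributions with the required temperature that are even
in $\mathbf v-\mathbf u$. The solution constructed in Appendix \ref{AppA} remains
even, so $\mathbf w=0$. Integration of (\ref{3.6}) gives
$Y\leq4/(\Lambda kt)^2$, and hence $T\leq8T_w/\Lambda^2$. This completes the
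proof.

\subsection{Comparison of one and two velocity descriptions}

A description by $n_i$, $\mathbf u$, and $T$ reduces for homogeneous states to
$\partial_tT=-\zeta T$. By dimensional analysis $\zeta=\zeta_0(n_1,n_2)\sqrt T$.
Even if this relation held only asymptotically, $t^2T$ would have the same limit
$4/\zeta_0^2$ for all initial states. However, the temperatures in cases (a) and
(b) satisfy
\begin{equation}
\liminf_{t\to\infty}\frac{T^{(a)}}{T^{(b)}}
\geq\frac{\Lambda^2}{8(1+\Delta)^2}>2.
\label{3.8}
\end{equation}
Thus no choice of $\zeta_0$ is correct for both. The reason is not a lack of
collisions between the species. Their rate is proportional to
$\langle g\rangle_{12}\geq w$, so the mean number per particle diverges.

In contrast, the simplest two velocity description, $\partial_tw=-kw^2$ with the
random energy neglected, predicts $T\sim T_w$. By (\ref{3.3}) this is correct in
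case (a) with a relative error of order $\Lambda^{-2/3}$. For large $\Lambda$,
the initial relative velocity needed is only of order $\Lambda^{-1}$ times the
random velocity $\sqrt Y$.

It remains to show that $\Lambda>8$ occurs. For spheres of one material, with
volume fractions $\phi_i$ and $\phi=\phi_1+\phi_2$, Eq.~(\ref{2.1}) gives
$c_i=\phi_i/\phi$ and
\begin{equation}
\gamma_i=\frac{3\phi_i\chi_{ii}(1-\alpha_{ii}^2)}{4\sigma_i},\qquad
k=\frac34\,\phi\chi_{12}(1+\alpha_{12})
\frac{(\sigma_1+\sigma_2)^2}{\sigma_1^3+\sigma_2^3}.
\label{3.9}
\end{equation}
The contact values customarily used in the Enskog theory are \cite{Contact}
\begin{equation}
\chi_{ij}=\frac1{1-\phi}+\frac{3\xi_{ij}}{(1-\phi)^2}
+\frac{2\xi_{ij}^2}{(1-\phi)^3},\qquad
\xi_{ij}=\frac{\sigma_i\sigma_j}{\sigma_i+\sigma_j}\sum_l\frac{\phi_l}{\sigma_l}.
\label{3.10}
\end{equation}
For $\sigma_2\geq\sigma_1$ one has $\xi_{12}\leq\phi$ and
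$\xi_{22}\geq\phi_1\sigma_2/(2\sigma_1)$. Hence $\sigma_1\gamma_1$ and
$\sigma_1\gamma_2$ are bounded below, and $\sigma_2k$ is bounded above, uniformly
in the size ratio. \emph{For any fixed $\phi_1,\phi_2>0$ and
$\alpha_{11},\alpha_{22}<1$, the parameter $\Lambda$ therefore grows at least
linearly with $\sigma_2/\sigma_1$}, and the ratio (\ref{3.8}) can be arbitrarily
large. As an example, take $\phi_1=\phi_2=0.1$, $\alpha_{ij}=1/2$, and
$\sigma_2/\sigma_1=50$. Then $\chi_{11}\simeq1.50$, $\chi_{12}\simeq1.76$,
$\chi_{22}\simeq38.6$, $\gamma_1/k\simeq10.2$, and $\gamma_2/k\simeq5.28$. This
gives $\Lambda>13$, and the ratio (\ref{3.8}) exceeds $7$.

\subsection{Dilute mixtures}

The example above relies on the enhancement of $\chi_{22}$, and on an initial
relative velocity that is small but finite. In the Maxwellian approximation
neither is needed. By (\ref{2.2}), the operator
$u_i\mapsto\sum_j\nu_{ij}(u_i-u_j)$ is symmetric and nonnegative in the scalar
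product with weights $\rho_i$. Let $\lambda$ be its smallest nonzero eigenvalue.
Along an HCS the ratio $\lambda/\zeta$ is constant, and by (\ref{2.7}) the slowest
velocity difference decays as $T^{\lambda/2\zeta}$. Relative to the thermal
velocity it decays if $\lambda>\zeta$ and grows if $\lambda<\zeta$. The HCS is
accordingly called stable or unstable against relative flow.

This competition with cooling is familiar from the shear instability of a
granular gas \cite{GZ}, but here it takes place at zero wave number. For two
species, $\lambda-\zeta$ is also the known denominator of the first Sonine
approximation to the diffusion coefficient \cite{GMD}. Its sign is the subject of
the next result, proved in Appendix \ref{AppB}.

\medskip\noindent\textbf{Result 2.} {\itshape Consider Eqs.~(\ref{2.7}) and
(\ref{2.8}) with $\chi_{ij}=1$ and a common restitution coefficient $\alpha<1$.

(a) If $\alpha\geq1-1/\sqrt2$, every binary mixture is stable against relative
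flow. For each $\alpha<1-1/\sqrt2$ there is an unstable binary mixture of spheres
of one material.

(b) For each $\alpha<1$ there are unstable ternary mixtures, with $\lambda/\zeta$
arbitrarily small.}
\medskip

In summary, the decay of the relative velocity does not justify omitting it. For
the mixtures identified here it decays no faster than the thermal velocity, and
it has to be kept as an independent field.

\section{Species temperatures}
\label{sec4}

Now let all the species velocities be equal, and consider Eqs.~(\ref{2.8}). For
$s=2$ there is a single temperature ratio, whose relaxation follows from the sign
of $\zeta_1-\zeta_2$ \cite{DB}. That argument is not available for $s\geq3$. The
usual comparison principle does not apply either, since
$\partial\zeta_i/\partial\theta_j$ changes sign when $a_{ij}<1/3$. Nevertheless,
the following holds.

\medskip\noindent\textbf{Result 3.} {\itshape Let the number of species, the
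densities, the diameters, and the $\chi_{ij}$ be arbitrary. Suppose that either
\begin{equation}
m_i/m_j<107+108\,\alpha_{ij}\quad\text{for all } i\neq j,
\label{4.1}
\end{equation}
or
\begin{equation}
\alpha_{ij}\leq7/9\quad\text{for all } i\neq j.
\label{4.2}
\end{equation}
Then the temperature ratios of the HCS are unique and stable. Every positive
solution of (\ref{2.8}) satisfies $\theta_i(t)/\theta_i^h(t)\to1$ for all $i$,
exponentially in the number of collisions per particle.}
\medskip

For a common restitution coefficient, the two conditions together cover all
$\alpha<1$ and all mass ratios up to $191$.

To prove this, fix an HCS and introduce $r_i^2=\theta_i/\theta_i^h$ and
$\tau=(2/\zeta^*)\ln(1+\zeta^*t/2)$. The latter is proportional to the number of
collisions in the HCS. Equations (\ref{2.8}) become the autonomous system
\begin{equation}
\partial_\tau\ln r_i^2=\zeta_i(\{\theta_j^*\})-\zeta_i(\{r_j^2\theta_j^*\}).
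\label{4.3}
\end{equation}
Consider
\begin{equation}
H=2\sum_i\rho_i\theta_i^*\int_1^{r_i}\frac{h(z)}z\,dz,\qquad
h(z)=\begin{cases}(z-1)|z-1|&\text{under (\ref{4.1})},\\
z^2-1&\text{under (\ref{4.2})}.\end{cases}
\label{4.4}
\end{equation}
The second choice is Volterra's function from population dynamics \cite{Goh}. The
first is cubic near its minimum, and is the one suited to nearly elastic
collisions. In both cases $H$ is positive unless all $r_i=1$, and it diverges if
any $r_i$ tends to zero or infinity.

By the symmetry (\ref{2.2}), the derivative of $H$ is a sum over pairs,
\begin{equation}
\partial_\tau H=-\frac C2\sum_{i,j}\rho_ik_{ij}
(\theta_i^*+\theta_j^*)^{3/2}D_{ij}.
\label{4.5}
\end{equation}
For a given pair write $r=r_i$, $r'=r_j$, $a=a_{ij}$, $b=a_{ji}$,
$x=1-y=\theta_i^*/(\theta_i^*+\theta_j^*)$, and $R=(xr^2+yr'^2)^{1/2}$. Then
\begin{equation}
D_{ij}=(R-1)\left[xh(r)+yh(r')\right]+aJ(r)+bJ(r'),\qquad
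J(z)=h(z)\left(1-\frac{R^3}{z^2}\right).
\label{4.6}
\end{equation}
For $r=r'$ this reduces to $(1-\beta_{ij})(r-1)h(r)\geq0$. It is proved in
Appendix \ref{AppC} that
\begin{equation}
D_{ij}>0\quad\text{whenever } r_i\neq r_j,
\label{4.7}
\end{equation}
and that $\partial_\tau H\leq-\kappa H$, for some $\kappa>0$, when all $r_i$ are
close to one. Since at least one $\beta_{ij}$ is less than one,
$\partial_\tau H<0$ unless all $r_i=1$. Hence $H$ is a strict Lyapunov function
with compact sublevel sets, and all $r_i$ tend to one exponentially in $\tau$.
Applying this to a second HCS shows that it has the same temperature ratios as
the first.

The conditions (\ref{4.1}) and (\ref{4.2}) cannot both be dropped.

\medskip\noindent\textbf{Result 4.} {\itshape There is a dilute mixture of four
species of hard spheres for which Eqs.~(\ref{2.8}) have a linearly unstable HCS.
The unstable perturbations of the temperature ratios are growing oscillations.}
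\medskip

The example is constructed in Appendix \ref{AppD}. In summary, within the
Maxwellian approximation a single temperature suffices for a wide class of
mixtures, however many species they contain, but not for all mixtures.

\section{Discussion}
\label{sec5}

The reduction to one velocity and one temperature consists of two statements with
different domains of validity. The statement about temperatures extends well
beyond the binary case of Ref.~\cite{DB}. The statement about velocities fails
already for binary mixtures. This failure differs from the plasma exception noted
in that work, where the extra fields describe a long transient. Here the relative
flow determines the cooling law for all later times, and the same mixture has at
least two distinct asymptotic regimes.

The status of the results should be kept in mind. Result 1 is exact for the
Enskog equation, for arbitrary shapes of the velocity distributions. It is not a
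statement about the many-particle dynamics, for which molecular chaos and the
equilibrium values (\ref{3.10}) may be inaccurate at large size ratios. It does
show that single velocity hydrodynamics is not a general consequence of the
kinetic equation from which it is normally derived. Results 2--4 are proved for
the Maxwellian approximation, and their counterparts for the Boltzmann equation
remain open. The constants in (\ref{3.3}), (\ref{4.1}), and (\ref{4.2}) are not
claimed to be optimal.

Finally, as in the comparison made in Ref.~\cite{DB}, only homogeneous states
have been considered. That is enough to show that a set of fields is incomplete.
To show that a set is sufficient, spatial gradients must be controlled as well.

\appendix

\section{Existence of solutions and of cooling states}
\label{AppA}

Solutions of (\ref{2.3}) are obtained by a standard truncation; see
Refs.~\cite{MMR,RT} for a fuller theory. Let the initial distributions have
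finite fourth moments, and replace the rate $(\mathbf g\cdot\hat{\bm\sigma})_+$
by its minimum with a constant $K$. The collision operator is then bounded, and
iteration gives a unique global solution in probability measures. By uniqueness
and reflection invariance, this solution is even in $\mathbf v-\mathbf u$ if the
data are.

With $E=m_iv^2$ and $E_*=m_jv_*^2$, a collision does not increase $E+E_*$. It
therefore increases $E^2+E_*^2$ by at most $2EE_*$. The second moments are thus
bounded, and $M=\sum_in_i\langle E^2\rangle_i$ satisfies
\[
\partial_tM\leq\text{const}\sum_{i,j}\langle gEE_*\rangle_{ij}
\leq\text{const}\,(1+M),
\]
uniformly in $K$. On finite time intervals the truncated solutions are
consequently tight and weakly equicontinuous, and a subsequence converges as
$K\to\infty$. The bound on $M$ permits passage to the limit in integrands of cubic
growth, which gives (\ref{2.3}).

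For the HCS, note that
$F_i=-\theta_i\zeta_i=\sum_j\nu_{ij}[a_{ij}(\theta_i+\theta_j)-\theta_i]$ is
continuous on the simplex $\theta_i\geq0$, $\sum_i\theta_i=1$. For a large
constant $K$, every $F_i+K\theta_i$ is strictly positive there. By Brouwer's
theorem, the map $\theta_i\mapsto(F_i+K\theta_i)/\sum_j(F_j+K\theta_j)$ has a
fixed point. All its components are positive, and all the $\zeta_i$ are equal at
it. For any HCS, Eq.~(\ref{2.2}) gives
\[
\zeta\sum_i\rho_i\theta_i
=\frac12\sum_{i,j}\rho_i\nu_{ij}(1-\beta_{ij})(\theta_i+\theta_j)>0.
\]

\section{Relative flow in dilute mixtures}
\label{AppB}

\subsection{Two species}

Here $\lambda=\nu_{12}+\nu_{21}$. With $x_i=\theta_i/(\theta_1+\theta_2)$ and
$j\neq i$, the HCS satisfies
\begin{equation}
\frac\zeta\lambda=\frac1k\left[\gamma_i\sqrt{2x_i}
+k_{ij}\left(1-\frac{a_{ij}}{x_i}\right)\right],\qquad i=1,2.
\label{b.1}
\end{equation}
If $\zeta\geq\lambda$, then $\sqrt2\gamma_i>k_{ji}$ for both species. By
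(\ref{2.1}) this means
\[
\frac{m_i}{m_1+m_2}<\sqrt2\,(1-\alpha)\frac{\sigma_i^2}{(\sigma_1+\sigma_2)^2}.
\]
Summation over $i$ gives $\sqrt2(1-\alpha)>1$. This proves stability for
$\alpha\geq1-1/\sqrt2$.

Conversely, take $\sigma_1/\sigma_2=\epsilon^2$, $m_1/m_2=\epsilon^6$, and
$\rho_1/\rho_2=\epsilon$. As $\epsilon\to0$, one has $k_{21}/k\to0$,
$\gamma_2/k\to1-\alpha$, and $\gamma_1/k\to\infty$. Equation (\ref{b.1}) for
$i=2$ shows that $\zeta/\lambda$ is bounded. For $i=1$ it gives
$\sqrt2(\gamma_1/k)x_1^{3/2}\leq1+\zeta/\lambda$, so $x_1\to0$. The equation for
$i=2$ then yields $\zeta/\lambda\to\sqrt2(1-\alpha)$. This completes the proof of
Result 2(a).

\subsection{Three species}

In units of the parameters of species 2, choose
\[
(n_1,m_1,\sigma_1)=(\epsilon^{-3},\epsilon^4,\epsilon),\qquad
(n_3,m_3,\sigma_3)=(\epsilon^{-1},\epsilon,\epsilon).
\]
With a suitable unit of time, $Ck_{ij}=\rho_j(\sigma_i+\sigma_j)^2/(m_i+m_j)$.
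Thus $Ck_{11}=2/\epsilon$ and $Ck_{22}=2$. As $\epsilon\to0$, the coefficients
$Ck_{12}$, $Ck_{23}$, and $Ck_{32}$ tend to one, and the remaining four tend to
zero. Also $c_1\to0$, $a_{23}\to0$, and $a_{32}\to\beta=(1+\alpha)/2$.

Take any HCS, normalized by $\sum_i\theta_i=1$. Its cooling rate is bounded, since
$0<\zeta\leq\sum_j\nu_{3j}$. In the equation $\zeta\theta_1=\zeta_1\theta_1$ all
terms are then bounded except possibly $\sqrt2C\gamma_1\theta_1^{3/2}$. Since
$\gamma_1\to\infty$, it follows that $\theta_1\to0$. Every limit point of
$(\theta_2,\theta_3,\zeta)$ therefore satisfies
\[
\theta_2+\theta_3=1,\qquad \zeta\theta_3=\theta_3-\beta,\qquad
\zeta\theta_2\geq\theta_2.
\]
The second relation requires $\zeta<1$, and the third then gives $\theta_2=0$.
Hence $\zeta\to1-\beta>0$ and $\nu_{12},\nu_{13}\to0$. The Rayleigh quotient of
the vector $(1,0,0)$, with its weighted mean subtracted, gives
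\[
\lambda\leq\frac{\nu_{12}+\nu_{13}}{1-c_1}\to0.
\]
This proves Result 2(b).

\section{Positivity of the pair contributions}
\label{AppC}

The notation is that of (\ref{4.6}), with $D=D_{ij}$ and $r\neq r'$. Then $R$
lies strictly between $r$ and $r'$.

\subsection{Restitution coefficients at most $7/9$}

For $\bm\vartheta=(\vartheta_1,\vartheta_2)$ in the positive quadrant, let
$\Sigma=\vartheta_1+\vartheta_2$ and
\[
\mathbf G(\bm\vartheta)=\left(\Sigma^{1/2}-a\Sigma^{3/2}/\vartheta_1,\;
\Sigma^{1/2}-b\Sigma^{3/2}/\vartheta_2\right).
\]
For $h(z)=z^2-1$ one has $D=(\bm\vartheta-\bm\vartheta_0)\cdot
[\mathbf G(\bm\vartheta)-\mathbf G(\bm\vartheta_0)]$, with $\bm\vartheta_0=(x,y)$
and $\bm\vartheta=(xr^2,yr'^2)$. At an arbitrary point, write an increment as
$d\bm\vartheta=(\vartheta_1P,\vartheta_2Q)$ and put
$\bar P=(\vartheta_1P+\vartheta_2Q)/\Sigma$. Differentiation gives
\begin{align}
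\frac{2\,d\bm\vartheta\cdot d\mathbf G}{\Sigma^{3/2}}
&=\bar P^2-3\bar P(aP+bQ)+2aP^2+2bQ^2\nonumber\\
&=\left[1-\tfrac98(a+b)\right]\bar P^2
+2a\left(P-\tfrac34\bar P\right)^2+2b\left(Q-\tfrac34\bar P\right)^2.
\label{c.1}
\end{align}
Condition (\ref{4.2}) is $a+b\leq8/9$. The form (\ref{c.1}) is then nonnegative.
It can vanish only if $P=Q=3\bar P/4$, which forces $P=Q=0$. Integration along
the segment from $\bm\vartheta_0$ to $\bm\vartheta$ proves (\ref{4.7}). It also
shows that near $r=r'=1$ the quantity $D$ is at least a positive multiple of
$(r-1)^2+(r'-1)^2$. Since $H$ is quadratic there, $\partial_\tau H\leq-\kappa H$
follows.

\subsection{Bounded mass ratios: deviations of the same sign}

In the rest of this Appendix $h(z)=(z-1)|z-1|$, and condition (\ref{4.1}) reads
$a,b>1/216$. Suppose first that $r,r'\geq1$ or that $r,r'\leq1$. The identity
$x(r-1)^2+y(r'-1)^2-(R-1)^2=2(R-xr-yr')$ gives
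\begin{equation}
D=(1-a-b)|R-1|^3+2|R-1|(R-xr-yr')+aI(r)+bI(r'),
\label{c.2}
\end{equation}
where
\begin{equation}
I(z)\equiv|R-1|^3+J(z)=\pm\frac{(R-z)^2}{z^2}\left[(2z-1)(R-1)+z^2-1\right].
\label{c.3}
\end{equation}
The upper sign applies for $r,r'\geq1$ and the lower one for $r,r'\leq1$. The
first two terms of (\ref{c.2}) are nonnegative, because $a+b\leq1$ and
$R\geq xr+yr'$. If $z\geq1/2$, both $\pm(2z-1)(R-1)$ and $\pm(z^2-1)$ are
nonnegative, and they vanish together only for $z=R=1$. If $z<1/2$, the lower
sign applies and the bracket equals $(2z-1)R+z(z-2)<0$. Hence $I(r)$ and $I(r')$
are positive, and $D>0$.

\subsection{Bounded mass ratios: deviations of opposite sign}

Now let $(r-1)(r'-1)<0$. Label the pair so that $(r-1)(R-1)\geq0$, and put
$p=|r-1|$, $q=|r'-1|$, and $S=|R-1|<p$. Use of
$1-R^3/z^2=1-R+R(z^2-R^2)/z^2$ in (\ref{4.6}) gives $D=\Pi-N$, with
\begin{align}
N&=yS(p^2+q^2),\nonumber\\
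\Pi&=S\left[(1-a)p^2+bq^2\right]
+R\left[ap^2\frac{|r^2-R^2|}{r^2}+bq^2\frac{|r'^2-R^2|}{r'^2}\right].
\label{c.4}
\end{align}
If $S=0$, then $D=\Pi>0$. Otherwise define
\[
e=\frac Sp,\quad \delta=1-e,\quad \ell=\frac qp,\quad \eta=\frac Rr,\quad
z=\frac R{r'},\quad \omega=\frac{r+R}{r+r'}.
\]
Then $y=|r^2-R^2|/|r^2-r'^2|=\delta\omega/(1+\ell)$. Division by $p^3e\delta$
turns $N$ into $\hat N$ and $\Pi$ into $A+B$, where
\begin{equation}
\hat N=\omega\,\frac{1+\ell^2}{1+\ell},\quad
A=\frac{1-a}\delta+\frac{a\eta(1+\eta)}e,\quad
B=\frac{b\ell^2}{e\delta}\left[e+(e+\ell)z(1+z)\right].
\label{c.5}
\end{equation}
It must be shown that $A+B>\hat N$. There are three cases.

(i) \emph{$\ell\geq1$.} Since $r-R$ and $R-r'$ have the same sign,
\[
\omega=1+\frac{R-r'}{r+r'}\leq1+\frac{R-r'}{R+r'}=\frac{2z}{1+z}\leq\sqrt z.
\]
Thus $\hat N\leq L\equiv\ell\sqrt z$. From $e\delta\leq1/4$ and $1+z\geq2\sqrt z$
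it follows that $B\geq8bL^3$.

Furthermore $\eta\geq1-\delta/2$. For $r<1$ this holds because $\eta>1$. For
$r>1$ it holds because $\eta=1-\delta p/(1+p)$ and $p\leq q<1$. Consequently
$\eta(1+\eta)\geq2e+\delta/2$, and
\[
A\geq1+a+(1-a)\frac e\delta+\frac{a\delta}{2e}\geq1+a+\sqrt{2a(1-a)}.
\]
If $a\geq1/3$, this gives $A\geq2$. If $a<1/3$, it gives $A\geq1$, while
$b>1/6$ by (\ref{2.2}). In either case $54bA^2\geq\min(216b,9)>1$. The inequality
between the arithmetic and geometric means now yields
\begin{equation}
A+B\geq\frac A2+\frac A2+8bL^3\geq(54bA^2)^{1/3}L>\hat N.
\label{c.6}
\end{equation}
This is the only use of the bound on the mass ratios.

(ii) \emph{$\ell<1$ and $r<1$.} Here $\omega<1$ and $\eta>1$, so
$\hat N<1<1+a<A$.

(iii) \emph{$\ell<1$ and $r>1$.} Here $z>1$, and $\eta=(1+ep)/(1+p)$ lies
strictly between $e$ and $1$. The inequalities $1/\delta\geq1+e$ and
\[
\frac{\eta(1+\eta)}e=1+\eta+\frac{1+\eta}e(\eta-e)\geq1+e+3(\eta-e)
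\]
give $A\geq1+e+3a(\eta-e)$. Also $B\geq3b\ell^2$. On the other hand,
$\hat N\leq\omega<1+\eta$. In addition $\omega=1+(S+q)/(r+r')<1+e+\ell$, which
implies $\hat N\leq1+e+\ell^2$. With $\mu=\min(\eta-e,\ell^2)>0$ and
$a+b\geq1/2$, therefore,
\[
\hat N\leq1+e+\mu<1+e+3(a+b)\mu\leq A+B.
\]
This completes the proof of (\ref{4.7}).

\subsection{Bounded mass ratios: rate of convergence}

Let $r$ and $r'$ be close to one, and let $\kappa$ denote positive constants that
depend only on the mixture. Both $|R-r|$ and $|R-r'|$ are at least
$\kappa|r-r'|$. For deviations of the same sign, the bracket in (\ref{c.3}) has
modulus at least $\kappa(|R-1|+|z-1|)$, so $I(r)\geq\kappa|r-r'|^3$.

For deviations of opposite sign, $N/\Pi$ is bounded away from one. In case (i)
this follows from (\ref{c.6}). In the other cases it follows from
$\hat N\leq\omega\to1$ and $A\geq1-a+a\eta(1+\eta)\to1+a$. By (\ref{c.4}),
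$\Pi\geq\kappa|r-r'|^3$, and here $|r-r'|\geq|R-1|$. In all cases, including
$r=r'$,
\[
D_{ij}\geq\kappa\left[|r_i-r_j|^3+(1-\beta_{ij})|R-1|^3\right].
\]
Since some $\beta_{ij}<1$, Eq.~(\ref{4.5}) gives
$-\partial_\tau H\geq\kappa\sum_i|r_i-1|^3$. As $H$ is cubic near its minimum,
$\partial_\tau H\leq-\kappa H$ follows.

\section{An unstable four-component mixture}
\label{AppD}

Let $\chi_{ij}=1$, $m_1=m_2=1$, $m_3=\epsilon$, and $m_4=\epsilon^2$. Take
$\alpha_{14}=1/3$, with all other collisions elastic. The diameters are specified
through $S_i=C\pi\sigma_i^2/(4m_i)$, so that
\[
Ck_{ij}=\beta_{ij}\rho_j\frac{\big(\sqrt{S_im_i}+\sqrt{S_jm_j}\big)^2}{m_i+m_j}.
\]
At fixed $\rho_i$ and $S_i$, all coefficients in (\ref{2.8}) are continuous at
$\epsilon=0$, and this limit is considered first. A pair formed by a heavier
species $i$ and a lighter species $j$ then contributes
\begin{equation}
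\beta_{ij}\rho_jS_i\sqrt{\theta_i+\theta_j}\ \ \text{to }\zeta_i,\qquad
\beta_{ij}\rho_iS_i\sqrt{\theta_i+\theta_j}
\left(1-\beta_{ij}-\beta_{ij}\frac{\theta_i}{\theta_j}\right)\ \ \text{to }\zeta_j.
\label{d.1}
\end{equation}
Collisions within a species contribute nothing. Choose
\[
(\theta_1,\theta_2,\theta_3,\theta_4)=\left(\tfrac34,\tfrac14,N^2,L^2\right),
\qquad \rho_1\theta_1=\rho_2\theta_2=1,\qquad S_1=3.
\]
The numbers $\rho_3$, $N$, $L$, and $1/\epsilon$ will be taken large, each after
the preceding ones are fixed. A common factor in the densities only changes the
unit of time, so the mixture can finally be made as dilute as desired.

As $L\to\infty$,
\[
L^{-1}(\zeta_1,\zeta_2,\zeta_3,\zeta_4)\to
\left(2\rho_4,\;\rho_4S_2,\;\rho_4S_3,\;\tfrac89\right).
\]
The four limits are equal at $(\rho_4,S_2,S_3)=(4/9,2,2)$. The Jacobian of their
three differences with respect to these parameters is nonsingular there. By the
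implicit function theorem, for large $L$ there are parameters, tending to these
values, for which the chosen $\theta_i$ form an HCS.

After a change of time, the variables $\ln(\theta_i/\theta_4)$ obey an autonomous
system. Its linearization about the HCS is a positive multiple of $-\mathsf J$,
where
\[
\mathsf J_{ij}=\theta_j\frac{\partial(\zeta_i-\zeta_4)}{\partial\theta_j},
\qquad i,j=1,2,3.
\]
By (\ref{d.1}), the pairs containing species 4 contribute $O(1/L)$ to
$\mathsf J$. Let $L\to\infty$, and then $N\to\infty$. The pairs $(i,3)$ with
$i=1,2$ give $\mathsf J_{i3}\sim\rho_3S_iN/2$ and $\mathsf J_{3i}\sim-S_i/N$,
together with diagonal terms of order $1/N$. After conjugation by
$\mathrm{diag}(1,1,N)$, the matrix $\mathsf J$ therefore tends to
\begin{equation}
\mathsf J_\infty=\begin{pmatrix}\mathsf A&\rho_3\mathbf S/2\\
-\mathbf S^{T}&0\end{pmatrix},\qquad
\mathbf S=\begin{pmatrix}3\\2\end{pmatrix}.
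\label{d.2}
\end{equation}
The $2\times2$ block $\mathsf A$ comes from the pair $(1,2)$ and does not depend
on $\rho_3$. Because $\rho_1\theta_1=\rho_2\theta_2$, its quadratic form is a
positive multiple of (\ref{c.1}) with $a=b=1/2$ and $\bar P=(3P+Q)/4$. At
$(P,Q)=(3,2)$ that expression equals $121/16-165/8+13=-1/16$. Hence
$\mathbf S^T\mathsf A\mathbf S<0$.

The elementary symmetric functions of the eigenvalues $\lambda_l$ of
$\mathsf J_\infty$ are
\[
e_1=\mathrm{tr}\,\mathsf A,\quad
e_2=\det\mathsf A+\tfrac12\rho_3|\mathbf S|^2,\quad
e_3=\tfrac12\rho_3\left(|\mathbf S|^2\,\mathrm{tr}\,\mathsf A
-\mathbf S^T\mathsf A\mathbf S\right).
\]
For large $\rho_3$, the sum $\sum_l\lambda_l^2=e_1^2-2e_2$ is negative, so there
is a nonreal pair $\lambda_2=\bar\lambda_1$. Then, again for large $\rho_3$,
\begin{equation}
2\,|\lambda_1+\lambda_3|^2\,\mathrm{Re}\,\lambda_1=e_1e_2-e_3
=\mathrm{tr}\,\mathsf A\,\det\mathsf A
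+\tfrac12\rho_3\,\mathbf S^T\mathsf A\mathbf S<0.
\label{d.3}
\end{equation}
Thus $-\mathsf J_\infty$ has a nonreal pair of eigenvalues with positive real
part. By continuity, so does $-\mathsf J$ for large finite $N$ and $L$. A second
application of the implicit function theorem, with the same three parameters,
continues the HCS and this pair of eigenvalues to small $\epsilon>0$. This proves
Result 4.

\begin{thebibliography}{99}

\bibitem{DB} J. W. Dufty and J. J. Brey, \emph{Choosing hydrodynamic fields},
arXiv:1103.3953.

\bibitem{GDH} V. Garz\'o, J. W. Dufty, and C. M. Hrenya, Phys. Rev. E
\textbf{76}, 031303 (2007).

\bibitem{Review} M. Garc\'{\i}a Chamorro, R. G\'omez Gonz\'alez, and V. Garz\'o,
\emph{Kinetic theory of polydisperse granular mixtures: influence of the partial
temperatures on transport properties. A review}, arXiv:2205.08484.

\bibitem{GD99} V. Garz\'o and J. W. Dufty, Phys. Rev. E \textbf{60}, 5706 (1999).

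\bibitem{SD06} A. Santos and J. W. Dufty, \emph{Strong breakdown of equipartition
in uniform granular mixtures}, arXiv:cond-mat/0608604.

\bibitem{Dahl} S. R. Dahl, C. M. Hrenya, V. Garz\'o, and J. W. Dufty, Phys. Rev.
E \textbf{66}, 041301 (2002).

\bibitem{Uecker} H. Uecker, W. T. Kranz, T. Aspelmeier, and A. Zippelius, Phys.
Rev. E \textbf{80}, 041303 (2009).

\bibitem{Bodrova} A. Bodrova, D. Levchenko, and N. Brilliantov,
\emph{Universality of temperature distribution in granular gas mixtures with a
steep particle size distribution}, arXiv:1403.5284.

\bibitem{MM} S. Mischler and C. Mouhot, Commun. Math. Phys. \textbf{288}, 431
(2009).

\bibitem{RT} T. Rey and T. Tenna, \emph{The Boltzmann equation for a
multi-species inelastic mixture}, arXiv:2410.17027.

\bibitem{SD01} A. Santos and J. W. Dufty, Phys. Rev. Lett. \textbf{86}, 4823
(2001).

\bibitem{BGM} J. J. Brey, M. I. Garc\'{\i}a de Soria, and P. Maynar,
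\emph{Breakdown of hydrodynamics in the inelastic Maxwell model of granular
gases}, arXiv:1004.4742.

\bibitem{GKT} V. Garz\'o, N. Khalil, and E. Trizac, Eur. Phys. J. E \textbf{38},
16 (2015).

\bibitem{SG} C. S\'anchez Romero and V. Garz\'o, \emph{High-degree collisional
moments of inelastic Maxwell mixtures. Application to the homogeneous cooling and
uniform shear flow states}, arXiv:2210.04544.

\bibitem{MMR} S. Mischler, C. Mouhot, and M. Rodriguez Ricard, J. Stat. Phys.
\textbf{124}, 655 (2006).

\bibitem{Contact} T. Boubl\'{\i}k, J. Chem. Phys. \textbf{53}, 471 (1970);
E. W. Grundke and D. Henderson, Mol. Phys. \textbf{24}, 269 (1972);
L. L. Lee and D. Levesque, Mol. Phys. \textbf{26}, 1351 (1973).

\bibitem{GZ} I. Goldhirsch and G. Zanetti, Phys. Rev. Lett. \textbf{70}, 1619
(1993).

\bibitem{GMD} V. Garz\'o, J. M. Montanero, and J. W. Dufty, Phys. Fluids
\textbf{18}, 083305 (2006).

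\bibitem{Goh} B. S. Goh, Am. Nat. \textbf{111}, 135 (1977).

\end{thebibliography}

\end{document}
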